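\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\title{Graphs without Weierstrass Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baker and Norine classified the $2$-edge connected hyperelliptic graphs with no Weierstrass points and asked whether non-hyperelliptic examples exist. We construct such examples in every genus $g\geq3$, with gonality at least $\lfloor g/2\rfloor+1$, and we prove that every graph is a minor of a graph without Weierstrass points. We also characterize the $2$-connected trivalent graphs on which every generic metric has finitely many Weierstrass points.
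\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A point $P$ on a smooth complex curve of genus $g\geq2$ is a \emph{Weierstrass point} if $h^0(gP)\geq2$. Counted with their weights there are $g^3-g$ such points, so they always exist. Their position on a degenerating curve carries arithmetic information. For instance, Ogg~\cite{Ogg} used the reduction of $X_0(p)$ modulo $p$ to show that its cusps are not Weierstrass points.

The divisor theory of Baker and Norine~\cite{BN07} gives the same notion on a finite graph of genus $g$: a vertex $v$ is a Weierstrass point if the divisor $gv$ has positive rank. Baker~\cite[Section 4]{Bak} observed that a graph may have no Weierstrass points at all, the basic example being two vertices joined by $g+1$ edges. By his specialization lemma, if such a graph is the dual graph of a totally degenerate regular semistable model of a curve over a discretely valued field, then no Weierstrass point of the curve is rational over that field.

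In~\cite[Section 5]{BN09}, Baker and Norine determined the $2$-edge connected hyperelliptic graphs without Weierstrass points. Apart from Baker's example, these are the theta graphs with three paths of odd length, of genus $2$, and the graphs made of two paths of equal length joined by a double edge at each end, of genus $3$. They left open the problem of whether there are non-hyperelliptic examples.

Later work has mostly concerned metric graphs, where Weierstrass points always exist~\cite{Bak} and often fill whole segments. Richman~\cite{Ric} studied their distribution. Amini, Gierczak and Richman~\cite{AGR} gave the components of the Weierstrass locus positive weights adding up to $g^2-1$, and also discussed graphs without Weierstrass points. Single non-hyperelliptic examples of small genus can be found by direct computation, and we claim no novelty for those. We know of no earlier construction in unbounded genus.

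Our first result answers the question of Baker and Norine in every possible genus.

\begin{theo}\label{th:genus}
For every $g\geq3$ there is a simple, $2$-connected, non-hyperelliptic graph of genus $g$ which has no Weierstrass points and has gonality at least $\lfloor g/2\rfloor+1$.
\end{theo}

For even $g$, this bound is the gonality of a general curve of genus $g$. These graphs are still planar and of treewidth $2$, like the hyperelliptic ones. However, the absence of Weierstrass points imposes no restriction of this kind.

\begin{theo}\label{th:minor}
Let $G$ be a trivalent graph of prime genus $g\geq3$. Suppose that $G$ has a Hamiltonian cycle along which the two ends of every chord are at distance at least $g/2$. Then some subdivision of $G$ has no Weierstrass points.

In particular, for every $k\geq2$ and every prime $g\geq2k^2$, there is a graph of genus $g$ with no Weierstrass points which has the complete graph $K_k$ as a minor.
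\end{theo}

Thus every graph is a minor of a graph without Weierstrass points. We do not obtain a list of all such graphs, and our proof of Theorem~\ref{th:minor} needs the genus to be prime.

Both theorems are proved in two steps. We first find a metric with finitely many Weierstrass points. Their positions are then linear functions of the edge lengths with denominator $g$, and we choose integer lengths for which none of these positions is an integer. The first step rests on a description of the segments of Weierstrass points for generic lengths (Definition~\ref{def:generic}), which also gives the following characterization.

\begin{theo}\label{th:generic}
Let $G$ be a $2$-connected trivalent graph of genus $g\geq3$. The following are equivalent.
\begin{itemize}
\item[A.] For every generic length function $\ell$, the metric graph $(G,\ell)$ has finitely many Weierstrass points.
\item[B.] For any two disjoint cycles $C_1,C_2$ of $G$, the topological space $G\setminus(C_1\cup C_2)$ is disconnected.
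\end{itemize}
\end{theo}

Section~\ref{sc:prelim} fixes notation and collects the results on divisors that we use. In Section~\ref{sc:generic} we prove Theorem~\ref{th:generic} and a finiteness criterion for Hamiltonian graphs. In Section~\ref{sc:subdiv} we choose the integer lengths, first in prime genus and then in arbitrary genus.

\section{Preliminaries}\label{sc:prelim}

\subsection{Graphs and metric graphs}

Our graphs are finite and connected. They may have multiple edges but no loops. The \textbf{genus} of $G$ is $g=|E(G)|-|V(G)|+1$. A trivalent graph of genus $g$ has $2g-2$ vertices and $3g-3$ edges. Cycles have no repeated vertices, and two parallel edges form a cycle. The \textbf{chords} of a Hamiltonian cycle are the edges outside it.

A length function $\ell:E(G)\to\mathbb R_{>0}$ determines a \textbf{metric graph} $\Gamma=(G,\ell)$, whose edges we regard as closed segments. We write $d_e(x,y)$ for the distance along an edge $e$. If $\ell$ takes integer values, $G^\ell$ is the subdivision of $G$ in which each edge $e$ becomes a path with $\ell(e)$ edges.

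\begin{defin}\label{def:generic}
A length function is \textbf{generic} if it satisfies no nontrivial relation $\sum_e s_e\ell(e)=0$ with integers $|s_e|\leq2g-2$.

A spanning tree $T$, of total length $\ell(T)$, is \textbf{short} if $\ell(e)>4g\,\ell(T)$ for every edge $e\notin T$. The $g$ edges outside $T$ are then called \textbf{long}.
\end{defin}

\subsection{Divisor theory on metric graphs}

A \textbf{divisor} on $\Gamma$ is a finite integer combination of points. A \textbf{rational function} is a continuous piecewise linear function $f$ with integer slopes. The coefficient of $\ddiv(f)$ at $x$ is the sum of the outgoing slopes of $f$ at $x$, and divisors which differ by some $\ddiv(f)$ are \textbf{equivalent}. The \textbf{rank} $\rk(D)$ is the largest $r\geq-1$ such that $D-E$ is equivalent to an effective divisor for every effective $E$ of degree $r$. The \textbf{gonality} is the least degree of a divisor of positive rank.

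The canonical divisor is $K=\sum_x(\operatorname{val}(x)-2)x$. The Riemann--Roch theorem~\cite{GK,MZ} states that
$$\rk(D)-\rk(K-D)=\deg(D)-g+1.$$
In particular $\rk(K)=g-1$.

We write $R(D)$ for the set of rational functions $f$ with $D+\ddiv(f)\geq0$. It is closed under taking maxima and adding constants, and it is generated under these operations by finitely many functions~\cite{HMY}. The following bound is standard.

\begin{lemm}\label{lm:level}
Let $D$ be effective and $f\in R(D)$. For all but finitely many $c\in\mathbb R$, the absolute values of the slopes of $f$ at the points of $f^{-1}(c)$ add up to at most $\deg(D)$. In particular, every slope of $f$ has absolute value at most $\deg(D)$.
\end{lemm}
\begin{proof}
If $c$ is not the value of $f$ at a vertex or a break point, the sum in question equals $-\sum_{f(x)>c}\ddiv(f)(x)\leq\sum_{f(x)>c}D(x)$.
\end{proof}

We also need the existence of semibreak divisors, due to Gross, Shokrieh and T\'othm\'er\'esz.

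\begin{theo}[\cite{GST}]\label{th:semibreak}
Every effective divisor of degree $d\leq g$ on $(G,\ell)$ is equivalent to a divisor $\sum_{e\in S}p_e$, where $S$ is a set of $d$ edges such that $G\setminus S$ is connected, and $p_e$ is a point of the closed edge $e$.
\end{theo}

\subsection{Weierstrass points}

\begin{defin}
A point $v$ of a metric graph of genus $g$ is a \textbf{Weierstrass point} if $\rk(gv)\geq1$. By Riemann--Roch, this means that $K-gv$ is equivalent to an effective divisor.
\end{defin}

For integer $\ell$, a divisor on $G^\ell$ has the same rank on $G^\ell$ and on $(G,\ell)$, by~\cite{HKN}. So the Weierstrass points of $G^\ell$ are those of $(G,\ell)$ which lie at integer distance from the vertices of $G$. For the same reason, the gonality of $G^\ell$ is at least that of $(G,\ell)$.

\section{Weierstrass points of trivalent metric graphs: the generic case}\label{sc:generic}

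From now on $G$ is trivalent of genus $g\geq3$ and $\Gamma=(G,\ell)$. Thus $K$ is the sum of the vertices of $G$, and every $f\in R(K)$ is convex on each edge.

\subsection{Presentations of Weierstrass points}

\begin{defin}
A \textbf{presentation} of $v\in\Gamma$ consists of an edge $e^*$ containing $v$, a set $S$ of $g-2$ edges such that $H=G\setminus S$ is connected, points $p_e\in e$ for $e\in S$, and a rational function $f$ with
$$K+\ddiv(f)=gv+\sum_{e\in S}p_e.$$
It is \textbf{flat} if $e^*$ lies on no cycle of $H$.
\end{defin}

The spanning subgraph $H$ has genus $2$. By Theorem~\ref{th:semibreak}, a point is a Weierstrass point if and only if it has a presentation.

Fix a presentation. For an edge $e$, let $D_e$ be the sum of $p_e$, if $e\in S$, and of $gv$, if $e=e^*$. For an end $u$ of $e$, set
$$\sigma(u,e)=(\text{outgoing slope of $f$ at $u$ along $e$})-D_e(u).$$
For every vertex $u$ and every edge $e=ab$ we then have
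\begin{align}
\textstyle\sum_{e\ni u}\sigma(u,e)&=-1,\label{eq:vertex}\\
\sigma(a,e)+\sigma(b,e)&=-\deg(D_e),\label{eq:edge}\\
f(b)-f(a)&=\sigma(a,e)\ell(e)+\textstyle\sum_{x\in e}D_e(x)\,d_e(x,b).\label{eq:incr}
\end{align}
Conversely, integers $\sigma(u,e)$ satisfying \eqref{eq:vertex} and \eqref{eq:edge} come from a presentation whenever the right-hand sides of \eqref{eq:incr} add up to zero around every cycle. We call $(e^*,S,\sigma)$ the \textbf{type} of the presentation. By Lemma~\ref{lm:level}, only finitely many types occur as $\ell$ varies.

Fix an orientation of each edge of $G$. For a type which is not flat, choose a cycle $\delta$ of $H$ through $e^*=ab$, and traverse it in the direction of $e^*$, from $a$ to $b$. Let $e^-$ be the first end of $e\in\delta$ in this direction, and define the \textbf{form} of the type by $L(\ell)=\sum_{e\in\delta}\sigma(e^-,e)\ell(e)$. Adding up \eqref{eq:incr} along $\delta$ gives
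\begin{equation}\label{eq:form}
L(\ell)=-g\,d_{e^*}(v,b).
\end{equation}

\begin{lemm}\label{lm:cycles}
Suppose that $\ell$ is generic.
\begin{enumerate}
\item In any presentation, $\sigma$ vanishes on the edges of every cycle of $H$ not containing $e^*$. At each vertex of such a cycle, $\sigma=-1$ on the third edge.
\item If there is no flat presentation, then $\Gamma$ has finitely many Weierstrass points, and none of them is a vertex of $G$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) The function $f$ is linear on each edge of the cycle, with slope at most $2g-2$ in absolute value. By genericity all these slopes vanish. The second claim follows from \eqref{eq:vertex}.

(2) By \eqref{eq:form}, a type which is not flat determines $v$, which gives finiteness. Suppose that a vertex $v$ has a presentation. Then $f$ is linear on every edge of $H$, hence constant on every cycle of $H$. Since $\ddiv(f)(v)\geq g-1>0$, some edge at $v$ lies on no cycle of $H$. Taking this edge as $e^*$ gives a flat presentation.
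\end{proof}

To a flat presentation we attach a half-integral flow whose only source is $e^*$. The construction adapts the description of divisors of degree $g-1$ by orientations in~\cite{BN07,MZ}.

\begin{lemm}\label{lm:flow}
Suppose that $\ell$ is generic, and consider a flat presentation. Then $H$ contains two disjoint cycles $C_1,C_2$, and there are numbers $j(u,e)=\sigma(u,e)\pm\frac12$, with the plus sign whenever $e\in S$, such that:
\begin{enumerate}
\item $\sum_{e\ni u}j(u,e)=-\frac12$ for every vertex $u$;
\item $j(a,e)+j(b,e)\geq0$ for every edge $e=ab$ other than $e^*$;
\item $j(u,e)=-\frac12$ if $u$ is a vertex of $C_1\cup C_2$ and $e$ is its third edge.
\end{enumerate}
Moreover, $\Gamma\setminus(C_1\cup C_2)$ is connected.
\end{lemm}
\begin{proof}
If two distinct cycles of $H$ met, there would be a vertex with all three edges on cycles of $H$. This contradicts Lemma~\ref{lm:cycles}(1). So $H$ has exactly two cycles $C_1,C_2$, and they are disjoint.

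Delete from $H$ one edge $e'$ of the path joining $C_1$ to $C_2$. Orient each $C_i$ cyclically, and orient the other edges of $H\setminus e'$ away from the cycles. Every vertex is then the head of exactly one edge. Set $j(u,e)=\sigma(u,e)-\frac12$ if $e\in H\setminus e'$ has head $u$, and $j(u,e)=\sigma(u,e)+\frac12$ otherwise.

Property (1) follows from \eqref{eq:vertex}, and (3) from Lemma~\ref{lm:cycles}(1). For $e\neq e^*$, equation \eqref{eq:edge} shows that $j(a,e)+j(b,e)$ is $1$ if $e=e'$ and $0$ otherwise, which gives (2).

Finally, let $U$ be a component of $\Gamma\setminus(C_1\cup C_2)$, and add up $j$ over both ends of all edges whose interior lies in $U$. The sum is negative by (1) and (3). By (2), $U$ contains the interior of $e^*$. Hence there is only one component.
\end{proof}

\subsection{The case of arbitrary generic lengths}

\begin{proof}[Proof of Theorem~\ref{th:generic}, $B.\Rightarrow A$]
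By Lemma~\ref{lm:flow} there is no flat presentation, so Lemma~\ref{lm:cycles}(2) applies.
\end{proof}

For the converse we first prescribe the values and the slopes of $f$, and then read off the lengths.

\begin{proof}[Proof of Theorem~\ref{th:generic}, $A.\Rightarrow B$]
Let $C_1,C_2$ be disjoint cycles with connected complement $U$. The cycles have at least four vertices in total, so $U$ is not a single open edge. Hence every edge outside the cycles has an end in $U$. Choose such an edge $e^*$ and subdivide it by a new vertex $v$.

Contract $C_i$ to a vertex $z_i$ for $i=1,2$. The resulting graph is $2$-connected, since $G$ is $2$-connected and $U$ is connected. It therefore contains paths from $v$ to $z_1$ and from $v$ to $z_2$ which meet only at $v$. Now identify $z_1$ and $z_2$ to a vertex $z$. The graph is still $2$-connected, and the two paths form a cycle. Using an open ear decomposition starting from this cycle, choose an injective real function $f$ on the vertices which increases from $v$ to $z$ along both paths and is monotone along each ear. Then $v$ is the lowest vertex, $z$ is the highest, and every other vertex has a higher and a lower neighbor. We regard $f$ as constant on $C_1\cup C_2$.

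At each vertex of $G$ in $U$ select one edge going up, using the edges of the two paths at their vertices. The selected edges, the cycles $C_1,C_2$ and the edge $e^*$ form a connected spanning subgraph $H$ whose only cycles are $C_1$ and $C_2$. Let $S$ be the set of the other $g-2$ edges.

We define $\sigma$ from the top down, counting $e^*$ as going down from both of its ends. Put $\sigma=0$ on the edges of the cycles, and $\sigma=-1$ on the third edge at each of their vertices. If an edge $e\neq e^*$ has value $-m_e\leq-1$ at its upper end, give it at its lower end the value $m_e$ if $e\in H$, and $m_e-1$ if $e\in S$. At a vertex in $U$, the values on the edges going up have a sum $P\geq1$, because one of these edges is in $H$. We can therefore give negative values with sum $-P-1$ to the one or two edges going down. Now \eqref{eq:vertex} holds, and so does \eqref{eq:edge} for $e\neq e^*$. The sum of all values is $-(2g-2)$, so the two values on $e^*$ add up to $-g$, as \eqref{eq:edge} requires.

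Give arbitrary lengths to the edges of the cycles. Choose the lengths of the selected edges and of the two halves of $e^*$ so that the linear extension of $f$ has the slopes prescribed by $\sigma$. For $e=ab\in S$, choose $\ell(e)$ so that $|f(b)-f(a)|/\ell(e)=m_e-\frac12$.

Now perturb $\ell$ and the position of $v$ slightly. Since $\sigma$ vanishes on both cycles of $H$, it still defines a function $f$ on $H$. For $e=ab\in S$, the mean slope of $f$ from the lower to the upper end stays in $(m_e-1,m_e)$. So $f$ extends over $e$ with slopes $m_e-1$ and $m_e$ and one break point $p_e$, and we obtain a presentation of $v$. Thus every length function near $\ell$, including the generic ones, has a segment of Weierstrass points.
\end{proof}

\begin{example}
The graphs $K_4$ and $K_{3,3}$ have no two disjoint cycles. In the cube and in the Petersen graph, two disjoint cycles cover all the vertices. Hence all four graphs satisfy condition B.
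\end{example}

\subsection{The Hamiltonian case}

When condition B fails, flat presentations can still be excluded for some lengths.

\begin{lemm}\label{lm:long}
Let $T$ be a short spanning tree and $e=ab$ a long edge. Every $f\in R(K)$ satisfies $|f(b)-f(a)|<\ell(e)/2$, and its outgoing slopes along $e$ at $a$ and $b$ are at most $0$. In a presentation with $e^*\neq e$, the numbers $\sigma(a,e)$ and $\sigma(b,e)$ lie in $\{0,-1\}$, and both vanish if $e\in H$.
\end{lemm}
\begin{proof}
Lemma~\ref{lm:level} gives $|f(b)-f(a)|\leq(2g-2)\ell(T)<\ell(e)/2$. A positive outgoing slope would give $|f(b)-f(a)|\geq\ell(e)$ by convexity. The last claim now follows from \eqref{eq:edge}.
\end{proof}

\begin{prop}\label{prp:ham}
Suppose that $G$ has a Hamiltonian cycle $Z$ such that, for every chord, both paths in $Z$ between its ends have at least $g/2$ edges. If $\ell$ is generic and has a short spanning tree contained in $Z$, then there is no flat presentation.
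\end{prop}
\begin{proof}
Suppose that there is one, and let $C_1,C_2$ and $j$ be as in Lemma~\ref{lm:flow}. All chords are long. By Lemma~\ref{lm:long}, we have $j\geq-\frac12$ at both ends of every chord other than $e^*$.

The chords form a perfect matching, and neither $C_i$ is $Z$. So each $C_i$ consists alternately of chords and of subpaths of $Z$, which we call \emph{arcs}. We call the subpaths of $Z$ between consecutive arcs \emph{gaps}. There are as many gaps as arcs.

We claim that every gap contains $e^*$, or else $e^*$ is a chord with an end in the interior of that gap. Otherwise, add up $j$ over both ends of all edges of the gap. The sum is nonnegative by Lemma~\ref{lm:flow}(2). On the other hand, the two ends of the gap contribute $-\frac12$ each, and an interior vertex $u$ with chord $e$ contributes $-\frac12-j(u,e)\leq0$. This contradiction proves the claim.

It follows that there are at most two gaps. Hence each $C_i$ consists of one arc and one chord, and has at least $g/2+1$ vertices. At most $g-4$ vertices then lie outside $C_1\cup C_2$, so at least three of the $g-1$ chords have both ends on $C_1\cup C_2$. One of these belongs to neither cycle, and its interior is a component of $\Gamma\setminus(C_1\cup C_2)$. This set also contains the interiors of the gaps, so it is disconnected, contradicting Lemma~\ref{lm:flow}.
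\end{proof}

\section{Subdivisions without Weierstrass points}\label{sc:subdiv}

By \eqref{eq:form}, if $\ell$ takes integer values and a vertex of $G^\ell$ has a presentation which is not flat, then the form of its type satisfies $L(\ell)\equiv0\pmod g$. We now choose lengths which violate all these congruences.

\subsection{The case of prime genus}

We begin by counting the Weierstrass points. The count is a special case of the weight formula of~\cite{AGR}. We include the argument by slopes because we also need to know how the points are spread over the long edges.

\begin{lemm}\label{lm:count}
Suppose that $\Gamma$ has finitely many Weierstrass points, none of them a vertex of $G$. Then it has exactly $g^2-1$ of them. For a Weierstrass point $v$ on $e=ab$ there is an integer $k$, the \textbf{index} of $v$, such that in every presentation of $v$ the outgoing slopes of $f$ at $v$ are $k$ towards $b$ and $g-k$ towards $a$.

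If $e$ is long for some short spanning tree, then all indices on $e$ lie in $\{0,\dots,g\}$, and each of $1,\dots,g-1$ occurs exactly once.
\end{lemm}
\begin{proof}
Let $f_1,\dots,f_N$ generate $R(K)$. For a direction $\xi$ at a point $u$, let $s(u,\xi)$ be the largest slope in that direction of a function in $R(K)$. It is attained by one of the $f_i$. The function $\max_i(f_i-f_i(u))$ attains these maxima in all directions at $u$ at once. Therefore
$$w(u)=K(u)+\sum_\xi s(u,\xi)$$
is the largest coefficient of $u$ in an effective divisor equivalent to $K$.

Since $\rk(K)=g-1$, we have $w(u)=g-1$ unless $u$ is a Weierstrass point. At a Weierstrass point $w(u)=g$. Indeed, in a coordinate along the edge, $(g+1)u$ is equivalent to $g(u+\varepsilon)+(u-g\varepsilon)$ for small $\varepsilon$, so $w(u)>g$ would give a segment of Weierstrass points.

Parametrize $e=ab$ by the distance $t$ from $a$. Let $\alpha(t)$ and $\beta(t)$ be the largest slopes towards $a$ and towards $b$. They are step functions, with $\alpha$ left-continuous, $\beta$ right-continuous and $\alpha+\beta=w$. The jump of $\beta$ at $t$ is therefore $w(t)-(g-1)$, which is $1$ at Weierstrass points and $0$ elsewhere. Moreover $\beta$ starts at $s(a,e)$ and ends at $g-1-s(b,e)$. Since $\sum_{e\ni u}s(u,e)=g-2$ at each vertex, the number of Weierstrass points is
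$$(3g-3)(g-1)-(2g-2)(g-2)=g^2-1.$$

In a presentation of $v$, the two outgoing slopes at $v$ add up to at least $g=\alpha(v)+\beta(v)$. They are thus equal to $\alpha(v)$ and $\beta(v)$, and the index is $k=\beta(v)$.

If $e$ is long, then $s(a,e)\leq0$ and $s(b,e)\leq0$ by Lemma~\ref{lm:long}. So $\beta$ jumps exactly once to each of the values $1,\dots,g-1$. If $k>g$, then by convexity $f$ would have slope at least $g+1$ from $v$ to $b$ and at least $1$ just before $v$. As its slope at $a$ is at most $0$, the divisor $K+\ddiv(f)$ would contain a further point $p$ in the interior of $e$. Replacing $gv+p$ by $g(v+\varepsilon)+(p-g\varepsilon)$ would again give a segment of Weierstrass points. Hence $k\leq g$, and symmetrically $k\geq0$.
\end{proof}

\begin{prop}\label{prp:prime}
Suppose that $g$ is prime. Let $\ell_0$ be a length function whose values are linearly independent over $\mathbb Q$, which has a short spanning tree $T$ and admits no flat presentation. Then there is an integer length function $\ell$ such that $G^\ell$ has no Weierstrass points.
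\end{prop}
\begin{proof}
The length functions for which a given type occurs form a cone. This cone is closed in $\mathbb R_{>0}^{E(G)}$, since $v$ and the $p_e$ range over closed edges subject to linear equations. There are finitely many types. Hence there is an open cone $\mathcal C$ containing $\ell_0$ such that every type occurring for some $\ell\in\mathcal C$ also occurs for $\ell_0$. None of these types is flat.

By Lemmas~\ref{lm:cycles}(2) and~\ref{lm:count}, the metric graph $(G,\ell_0)$ has $g^2-1$ Weierstrass points, all interior to edges. Two types presenting the same point have the same edge $e^*$. By \eqref{eq:form} and the independence of the lengths, they have the same form. So we have one form $L_v$ for each Weierstrass point $v$. The cone $\mathcal C$ contains integer points in every residue class modulo $g$. It therefore suffices to find a vector in $\mathbb F_g^{E(G)}$ on which no $L_v$ vanishes.

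Each $L_v$ is nonzero modulo $g$. Otherwise all slopes of $f$ along the cycle $\delta$ would be multiples of $g$. Since $f$ breaks at $v$, it is not constant on $\delta$, and every value strictly between its extreme values on $\delta$ is taken at least twice there. Lemma~\ref{lm:level} would then give $2g\leq2g-2$.

By Lemma~\ref{lm:long}, the form $L_v$ involves no long edge other than $e^*$. If $e^*$ is long and $v$ has index $k$, the coefficient of $\ell(e^*)$ is $k-g$. By Lemma~\ref{lm:count}, each long edge $e$ thus accounts for exactly $g-1$ forms in which $\ell(e)$ has nonzero coefficient modulo $g$. The remaining
$$g^2-1-g(g-1)=g-1$$
forms involve, modulo $g$, only the edges of $T$.

A vector space over $\mathbb F_g$ is not a union of $g-1$ hyperplanes. So we can choose residues on the edges of $T$ for which none of these last forms vanishes. For each long edge $e$, each of its $g-1$ forms now excludes exactly one residue of $\ell(e)$, and at least one residue is left.
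\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:minor}]
Let $T$ be the Hamiltonian cycle with one edge removed. Choose lengths which are linearly independent over $\mathbb Q$ and make $T$ short. The first claim follows from Propositions~\ref{prp:ham} and~\ref{prp:prime}.

For the second, put $n=g-1$. Let $\pi$ be the permutation of $\{1,\dots,n\}$ with
$$\pi((p-1)k+q)=(q-1)k+p\qquad(1\leq p,q\leq k)$$
which fixes every $i>k^2$. Take a cycle with vertices $1,\dots,2n$, and add a chord from $i$ to $n+\pi(i)$ for each $i\leq n$. This is a trivalent graph of genus $g$. The ends of each chord are at distance at least $n-(k^2-1)\geq g/2$ along the cycle, so the first claim applies.

Divide each of the paths $1,\dots,k^2$ and $n+1,\dots,n+k^2$ into $k$ blocks of $k$ consecutive vertices. Contracting the blocks exhibits $K_{k,k}$ as a minor, and contracting a perfect matching of $K_{k,k}$ gives $K_k$. Every subdivision has the same minor.
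\end{proof}

\subsection{The case of arbitrary genus}

For composite $g$ we use a graph on which the forms can be computed. Let $n=g-1$. The \textbf{necklace} has vertices $x_1,y_1,\dots,x_n,y_n$ and the following edges:
\begin{itemize}
\item two parallel edges $a_i,c_i$ between $x_i$ and $y_i$, forming a cycle $B_i$, for $1\leq i\leq n$;
\item the edges $b_i=y_ix_{i+1}$ for $1\leq i<n$, and $b_0=y_nx_1$.
\end{itemize}
It is trivalent of genus $g$. Every cycle other than the $B_i$ passes through all vertices, so the necklace satisfies condition B. Let $T$ be the spanning tree obtained by removing $b_0$ and all the $c_i$.

Since $g\geq3$, there is a residue $\lambda\not\equiv0$ with $\lambda+\sum_{i=2}^ni\not\equiv0\pmod g$. Choose integer lengths, all at least $2$, such that modulo $g$
\begin{equation}\label{eq:res}
\begin{gathered}
\ell(a_1)\equiv\lambda,\qquad \ell(a_i)\equiv1\ \ (i\geq2),\qquad \ell(c_i)\equiv-\ell(a_i),\\
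\ell(b_i)\equiv0\ \ (i\geq1),\qquad \ell(b_0)\equiv-\textstyle\sum_i\ell(a_i).
\end{gathered}
\end{equation}
We choose them one at a time, starting with the edges of $T$, each larger than $4g$ times the sum of the previous ones. Then $\ell$ is generic and $T$ is short.

\begin{prop}\label{prp:necklace}
With these lengths, the subdivided necklace $G^\ell$ has no Weierstrass points.
\end{prop}
\begin{proof}
Suppose that a vertex $v$ of $G^\ell$ has a presentation. By Lemma~\ref{lm:flow} it is not flat, so $H\setminus e^*$ contains exactly one cycle. If this cycle passed through all vertices, Lemma~\ref{lm:cycles}(1) and \eqref{eq:edge} would give $\deg(D_e)=2$ for each edge outside it. This is impossible, since $\deg(D_e)\in\{0,1,g,g+1\}$. So the cycle is some $B_h$.

Set $m_p=-\sigma(x_p,b_{p-1})$. Then $m_h=1$ by Lemma~\ref{lm:cycles}(1). From \eqref{eq:vertex} and \eqref{eq:edge} we get
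\begin{align}
\sigma(x_p,a_p)+\sigma(x_p,c_p)&=m_p-1,\label{eq:split}\\
m_{p+1}&\equiv m_p-2+|S\cap\{a_p,c_p,b_p\}|\pmod g\quad(p<n).\label{eq:rec}
\end{align}
If $e^*=b_0$, then \eqref{eq:rec} is an equality. We distinguish two cases.

\emph{Case 1: the other cycle of $H$ is some $B_i$.} Then $e^*$ lies on $B_i$. The subgraph $H$ is a chain, obtained by interrupting the necklace at one place: either at an edge $b_p\in S$, or at a cycle $B_p$ with both edges in $S$. Apart from this, $S$ has exactly one edge in each remaining $B_p$ with $p\neq h,i$.

By Lemma~\ref{lm:long} we have $m_1\in\{0,1\}$, and $m_1=1$ only if the interruption is at $b_0$. Hence \eqref{eq:rec} gives
$$m_p\equiv1-p-\nu_p+u_p,$$
where $\nu_p=|\{h,i\}\cap\{1,\dots,p-1\}|$, and $u_p\in\{0,1\}$ is nondecreasing in $p$.

The equation $m_h=1$ says that $g$ divides $h+\nu_h-u_h$, which lies between $0$ and $g$. So either $h=1$ and $u_h=1$, or $h=n$ and $u_h=0$. In the first situation $\nu_i=u_i=1$, and in the second $\nu_i=u_i=0$. In both, \eqref{eq:split} gives $\sigma(x_i,a_i)+\sigma(x_i,c_i)\equiv-i$.

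Since $v$ is an integer point, \eqref{eq:incr} gives $\sigma(x_i,a_i)\ell(a_i)\equiv\sigma(x_i,c_i)\ell(c_i)$. As $\ell(c_i)\equiv-\ell(a_i)$, we obtain $i\,\ell(a_i)\equiv0$, contradicting \eqref{eq:res}.

\emph{Case 2: $H$ contains a cycle through all vertices.} Then $S$ consists of one edge of each $B_p$ with $p\neq h$. By \eqref{eq:rec} we have $m_1\equiv h\not\equiv0$. Since $b_0$ is long and belongs to $H$, Lemma~\ref{lm:long} forces $e^*=b_0$. Consequently $m_p=h-p+1$ for $p\leq h$.

Let $p<h$. From \eqref{eq:split} and $\sigma(x_p,c_p)\leq0$ we get $\sigma(x_p,a_p)\geq1$, so $f(y_p)>f(x_p)$. By Lemma~\ref{lm:long} and \eqref{eq:incr}, this requires $c_p\in S$ and $\sigma(x_p,c_p)=0$. Thus $f$ is linear on $a_p$, with slope $h-p$ from $x_p$ to $y_p$. Reflecting the necklace gives the same conclusion for $p>h$, and it is clear for $p=h$.

The slopes along $b_0$, from $y_n$ to $x_1$, are congruent to $m_1=h$. Adding up \eqref{eq:incr} around the cycle $T\cup b_0$, and using \eqref{eq:res}, we obtain
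$$0\equiv h\,\ell(b_0)+\sum_{p=1}^n(h-p)\ell(a_p)\equiv-\lambda-\sum_{p=2}^np\pmod g.$$
This contradicts the choice of $\lambda$.
\end{proof}

It remains to bound the gonality, which we do by comparison with a chain of loops.

\begin{proof}[Proof of Theorem~\ref{th:genus}]
The graph $G^\ell$ of Proposition~\ref{prp:necklace} is simple and $2$-connected, has genus $g$, and has no Weierstrass points.

Let $\Gamma'$ be obtained from $\Gamma=(G,\ell)$ by removing the interior of $b_0$. It is a chain of $n$ loops joined by bridges, and contracting bridges does not change ranks. No ratio $\ell(c_i)/\ell(a_i)$ is a ratio of positive integers with sum at most $2n-2$. By the theorem of Cools, Draisma, Payne and Robeva~\cite{CDPR}, every divisor of positive rank on $\Gamma'$ therefore has degree at least $\lceil n/2\rceil+1=\lfloor g/2\rfloor+1$.

Let $D$ be an effective divisor of positive rank and degree $d\leq g$ on $\Gamma$. By moving pairs of points apart, we may assume that its part in the interior of $b_0$ has degree $\epsilon\in\{0,1\}$. By symmetry, we may assume that this part lies on the half of $b_0$ adjacent to $x_1$.

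For $f\in R(D)$, Lemma~\ref{lm:level} gives $|f(x_1)-f(y_n)|\leq g\,\ell(T)<\ell(b_0)/2$. Along $b_0$ the slope of $f$ is nondecreasing, except that it may drop by $1$ at the point of $D$. It follows that the outgoing slope along $b_0$ is at most $0$ at $y_n$ and at most $\epsilon$ at $x_1$. The divisor $D'=D|_{\Gamma'}+\epsilon x_1$ therefore satisfies
$$D'+\ddiv(f|_{\Gamma'})\geq(D+\ddiv(f))|_{\Gamma'}\qquad\text{for all }f\in R(D).$$
So $D'$ has degree $d$ and positive rank on $\Gamma'$, and $d\geq\lfloor g/2\rfloor+1$.

This proves the bound on the gonality, and shows that $G^\ell$ is not hyperelliptic when $g\geq4$. For $g=3$ it is not hyperelliptic either, because every graph of genus $3$ in the list of Baker and Norine recalled in the introduction has multiple edges.
\end{proof}

\end{document}
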